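# A short proof that graphs of large degree contain an induced $C_4$-free subgraph of large degree or a dense subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Milojević, Sudakov and Tomon proved that every graph of average degree at least $d$ contains either an induced $C_4$-free subgraph of average degree at least $k$, or a $d$-vertex subgraph with $\Omega_k(d^2)$ edges. We give a short, self-contained proof of this theorem and of their stronger version for $(c,t)$-sparse graphs. The proof consists of three elementary counting lemmas and one round of random sampling. It uses no earlier result on $C_4$-free or locally sparse graphs.

## 1. Introduction

Graphs are finite and simple. A graph is *$C_4$-free* if it has no 4-cycle as a subgraph. The following is the main theorem of Hunter, Milojević, Sudakov and Tomon [5], who used it to obtain optimal bounds for many geometric Zarankiewicz problems.

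**Theorem 1.** *For every positive integer $k$ there is $\gamma>0$ such that, for every integer $d\ge2$, every graph of average degree at least $d$ contains either an induced $C_4$-free subgraph of average degree at least $k$, or a subgraph with $d$ vertices and at least $\gamma d^2$ edges.*

They deduce it from a stronger statement. For vertex sets $X,Y$, not necessarily disjoint, let $e(X,Y)$ be the number of adjacent pairs $(x,y)\in X\times Y$. Following Fox, Nenadov and Pham [3], call a graph *$(c,t)$-sparse* if $e(X,Y)\le(1-c)|X||Y|$ whenever $|X|,|Y|\ge t$.

**Theorem 2.** *For every positive integer $k$ and every $c>0$ there is $C=C(k,c)$ such that, for every $t\ge1$, every $(c,t)$-sparse graph of average degree at least $Ct$ contains an induced bipartite $C_4$-free subgraph of average degree at least $k$.*

### Previous work

Kühn and Osthus [7] proved that graphs of large average degree contain $C_4$-free subgraphs of large average degree. Montgomery, Pokrovskiy and Sudakov [10] gave a shorter proof and better bounds.

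By results of McCarty [9] and of Kwan, Letzter, Sudakov and Tran [8], the subgraph can be taken to be induced when the host graph is $K_{t,t}$-free. Du, Girão, Hunter, McCarty and Scott [2] showed that average degree $k^{O(t^3)}$ suffices for this. Girão and Hunter [4] obtained the bound $t^{O(k^4)}$, later improved to $t^{O(k^2)}$ in [6].

To my knowledge, the only previous proof of Theorems 1 and 2 is the one in [5]. After an initial cleaning of the degrees, it has four stages.

1. It applies a sparsification lemma of Ding, Gao, Liu, Luan and Sun [1].
2. It bounds the number of independent sets with many common neighbours, and samples randomly to destroy certain triangles and bicliques.
3. It runs a second sampling argument, adapted from [8], to obtain an induced bipartite subgraph.
4. It applies the main theorem of [2]. The proof of that theorem in turn uses a dichotomy between almost regular and very unbalanced graphs, the Kővári–Sós–Turán theorem, and a variant of a hypergraph theorem of Füredi.

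### What is new

We give a shorter proof of both theorems that needs none of these external results. There are three simplifications.

* The theorem of [2] is replaced by a short induction on a maximal family of $k$-sets (Lemma 3).
* Independent sets with few common neighbours are counted directly from $(c,t)$-sparsity (Lemma 5), so no preliminary sparsification is needed.
* The two sampling stages are replaced by one, which is analysed by a single union bound (Section 4).

Several ideas are borrowed. Induction by passing to the neighbourhood of a vertex goes back to [7, 10]. Lemma 4 and the observation before it are, up to constants, from [3]. That independent sets with many common neighbours force a fixed induced bipartite graph is a key idea of [5]. Sampling at a rate well below $1/d$, and cleaning along an orientation of small out-degree, comes from [8] and is also used in [2, 5]. Tomon [12] has recently used sparse hypergraphs covering all neighbourhoods, similar in spirit to the family in Lemma 3, for a different purpose. Everything we use is proved below.

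## 2. Notation and constants

We may assume that $k\ge2$ and $0<c\le1$. Call a graph a *target* if it is bipartite, $C_4$-free and has average degree at least $k$. We write $N(v)$ for the neighbourhood of $v$, and $[r]=\{1,\dots,r\}$.

We fix one particular target $H$. Take a finite field $\mathbb F$ with $k\le|\mathbb F|<2k$, say of order a power of two, and a $k$-element set $D\subseteq\mathbb F$. Let $H$ be the incidence graph between the points of $D\times\mathbb F$ and the lines in $\mathbb F^2$ with slope in $D$. Then $H$ is $k$-regular and $C_4$-free, and each side has $s:=k|\mathbb F|$ vertices, where $4\le s<2k^2$.

Set
$$r=k^s,\qquad \ell=(2/c)^{r^2},\qquad L=\ell^2,\qquad C=L^{4r^2}.$$
We have $r\ge s$ and $r\ge16$, so
$$2\cdot r!\le\ell,\qquad 32r\,8^r\le \ell,\qquad (k^22^r)^s=r^22^{rs}\le L. \tag{1}$$

## 3. Three lemmas

The first lemma describes the configuration that we will look for.

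**Lemma 3.** *Let $j\ge1$ be an integer, and let $\Gamma$ be a bipartite graph with sides $A,B$ and no induced target. Suppose that every vertex of $A$ has degree at least $k^j$ and at most $r$, and that any two vertices of $A$ have fewer than $j$ common neighbours. Then $|A|\le(k^22^r)^j|B|$.*

*Proof.* We use induction on $j$. If $j=1$, the vertices of $A$ have disjoint nonempty neighbourhoods, so $|A|\le|B|$.

Let $j\ge2$. Take a maximal family $\mathcal E$ of $k$-subsets of $B$ such that any two members share at most one vertex, and each $E\in\mathcal E$ is contained in the neighbourhood of some $a_E\in A$.

We claim that $|\mathcal E|\le2^r|B|$. For a uniformly random subset $B'\subseteq B$, each $E\in\mathcal E$ satisfies $N(a_E)\cap B'=E$ with probability at least $2^{-r}$. So if the claim fails, there is a set $B'$ for which this holds for $m>|B|$ members $E$. The corresponding vertices $a_E$ are distinct. Together with $B'$ they induce a $C_4$-free bipartite graph with $km$ edges and fewer than $2m$ vertices. This is a target, a contradiction.

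For $b\in B$, let $B_b$ be the set of vertices other than $b$ that lie together with $b$ in a member of $\mathcal E$. Then
$$\sum_{b\in B}|B_b|\le k^2|\mathcal E|\le k^22^r|B|.$$
Let $A_b$ be the set of neighbours of $b$ that have at least $k^{j-1}$ neighbours in $B_b$.

Every $a\in A$ lies in some $A_b$. Otherwise, repeatedly pick a remaining vertex $b\in N(a)$ and discard $\{b\}\cup B_b$. Each step discards at most $k^{j-1}$ vertices of $N(a)$, so we can pick $k$ vertices. No two of them lie in a common member of $\mathcal E$, which contradicts maximality.

All vertices of $A_b$ are adjacent to $b\notin B_b$, so any two of them have fewer than $j-1$ common neighbours in $B_b$. The induction hypothesis therefore applies to $\Gamma[A_b\cup B_b]$, and
$$|A|\le\sum_{b\in B}|A_b|\le(k^22^r)^{j-1}\sum_{b\in B}|B_b|\le(k^22^r)^j|B|.\qquad\blacksquare$$

For the rest of this section, $G$ is a $(c,t)$-sparse graph with $t\ge1$. Say that a vertex $v$ *dominates* a set $W\subseteq V(G)$ if $|W|\ge t$ and $|W\setminus N(v)|<c|W|$. Observe that

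$$\text{every set } W \text{ is dominated by fewer than } t \text{ vertices.} \tag{2}$$

Indeed, a set $X$ of at least $t$ such vertices would have $e(X,W)>(1-c)|X||W|$.

Call a tuple of vertices *independent* if its entries are distinct and pairwise nonadjacent.

**Lemma 4.** *Let $m\ge1$ and $\ell_m=(2/c)^{m^2}$. If $U_1,\dots,U_m\subseteq V(G)$ each have size at least $\ell_mt$, then at least a $1/\ell_m$ fraction of the tuples in $U_1\times\dots\times U_m$ are independent.*

*Proof.* The case $m=1$ is trivial. For $m\ge2$ we have $\ell_m\ge(2/c)^m\ell_{m-1}\ge2m$. So by (2), at least half of the vertices $u\in U_m$ dominate none of $U_1,\dots,U_{m-1}$. For such $u$ and every $i<m$,
$$\bigl|U_i\setminus(N(u)\cup\{u\})\bigr|\ge c|U_i|-1\ge\tfrac c2|U_i|\ge\ell_{m-1}t.$$
By induction applied to these sets, the fraction of independent tuples is at least $\frac12(c/2)^{m-1}/\ell_{m-1}\ge1/\ell_m$. $\blacksquare$

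Call $X\subseteq V(G)$ *light* if it is an independent set of size $r$, and at most $Lt$ vertices of $G$ have $s$ or more neighbours in $X$.

**Lemma 5.** *If $G$ has no induced copy of $H$, then every $U\subseteq V(G)$ with $|U|\ge Lt$ contains at least $|U|^r/L$ light sets.*

*Proof.* For a tuple $(x_1,\dots,x_r)\in U^r$ and disjoint $P,Q\subseteq[r]$, let $W(P,Q)$ be the set of vertices of $G$ adjacent to every $x_i$ with $i\in P$ and to no $x_i$ with $i\in Q$. Call the tuple *generic* if no $x_i$ dominates a set $W(P,Q)$ with $i\notin P\cup Q$.

When $i\notin P\cup Q$, the set $W(P,Q)$ does not depend on $x_i$. So by (2) and (1), the number of tuples that are not generic is at most
$$r3^rt|U|^{r-1}\le r3^r|U|^r/\ell^2\le|U|^r/(2\ell).$$
By Lemma 4, at least $|U|^r/\ell$ tuples are independent. Hence the generic independent tuples give at least $|U|^r/(2\ell\cdot r!)\ge|U|^r/L$ different $r$-sets. We show that each of these sets is light.

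Fix a generic independent tuple, and suppose that some $s$-set $Z\subseteq[r]$ has $|W(Z,\emptyset)|\ge c^{-s}\ell t$. Given $P\subseteq Z$, start from $W(P,\emptyset)\supseteq W(Z,\emptyset)$ and remove the sets $N(x_i)$ for $i\in Z\setminus P$, one at a time. By genericity, each removal keeps at least a $c$ fraction of the current set. Thus
$$|W(P,Z\setminus P)|\ge\ell t\qquad\text{for every }P\subseteq Z.$$

Identify $Z$ with one side of $H$, and let $P_1,\dots,P_s\subseteq Z$ be the neighbourhoods of the vertices on the other side. Lemma 4 gives an independent tuple $(y_1,\dots,y_s)$ with $y_j\in W(P_j,Z\setminus P_j)$. Each $y_j$ has a neighbour in the independent set $\{x_i:i\in Z\}$, so it lies outside that set. These $2s$ vertices induce a copy of $H$, a contradiction.

So any $s$ entries of the tuple have fewer than $c^{-s}\ell t$ common neighbours. Therefore at most $2^rc^{-s}\ell t\le Lt$ vertices are adjacent to $s$ or more entries. $\blacksquare$

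## 4. Proof of Theorem 2

Suppose that $G$ is $(c,t)$-sparse, has average degree at least $Ct$, and has no induced target. Replace $G$ by an induced subgraph of largest average degree. Let it have $n$ vertices and average degree $d\ge Ct$.

Then $G$ has minimum degree at least $d/2$, since deleting a vertex of smaller degree would increase the average degree. Also, every nonempty induced subgraph has a vertex of degree at most $d$. Removing such vertices one at a time, and directing their remaining edges outwards, we orient $G$ so that all out-degrees are at most $d$. Let $V_0$ be the set of vertices of degree at most $2d$, so that $|V_0|\ge n/2$.

Put $\lambda=L^{-3}$ and $\varepsilon=\lambda^r$. Since $d\ge L^{4r^2}t$, we have
$$Lt\le\varepsilon d\le d/4\qquad\text{and}\qquad(2/\varepsilon)^rL^2t\le d/4. \tag{3}$$

We will construct random sets $A$ and $B$ to which Lemma 3 applies. The point is that $\mathbb E|B|\le\lambda n/d$, whereas $\lambda$ cancels out of our lower bound for $\mathbb E|A|$.

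**Light sets in neighbourhoods.** For $a\in V_0$, let
$$U_a=\{y\in N(a):|N(y)\cap N(a)|\le\varepsilon d\}.$$
If $y\in N(a)\setminus U_a$, then $N(y)\cap N(a)$ contains at least $(\varepsilon d)^r/L$ light sets, by Lemma 5 and (3). On the other hand, $N(a)$ contains at most $(2d)^r$ light sets, and each has at most $Lt$ common neighbours. Double counting gives
$$|N(a)\setminus U_a|\le(2/\varepsilon)^rL^2t\le d/4.$$
Hence $|U_a|\ge d/4$. By Lemma 5 again,
$$U_a\text{ contains at least }(d/4)^r/L\text{ light sets.} \tag{4}$$

**The random sets.** Let
$$p=\frac{\lambda}{2d},\qquad q=\frac1{8r\varepsilon d}.$$
Both are less than $1$, since $\varepsilon d\ge1$ by (3). Put each vertex of $G$ into a set $R$ with probability $p$, and each vertex of $V_0$ into a set $S$ with probability $q$, making all choices independently.

Let $B$ be the set of vertices of $R$ with no out-neighbour in $R$. Let $A$ be the set of vertices $a\in S$ such that

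* (a) $|N(a)\cap B|=r$;
* (b) no vertex of $S\setminus\{a\}$ has $s$ or more neighbours in $N(a)\cap B$;
* (c) no vertex of $S\cap N(a)$ has $r$ or more neighbours in $R$.

The set $B$ is independent, so by (a) it is disjoint from $A$. The set $A$ is independent by (a) and (c). By (a) and (b), the bipartite graph $G[A\cup B]$ satisfies the hypotheses of Lemma 3 with $j=s$. So by (1), every outcome satisfies
$$|A|\le L|B|. \tag{5}$$

**The expected size of $A$.** Fix $a\in V_0$ and a light set $X\subseteq U_a$. Condition on the event that $a\in S$ and $X\subseteq R$, which has probability $qp^r$. We bound the conditional probabilities of four bad events.

1. *$R$ contains a vertex of $N(a)\setminus X$ or an out-neighbour of a vertex of $X$.* There are at most $(r+2)d$ such vertices. None lies in $X$, because $X$ is independent. So the probability is at most $(r+2)dp\le r\lambda\le1/4$.

2. *Some vertex of $S\setminus\{a\}$ has $s$ or more neighbours in $X$.* Since $X$ is light, the probability is at most $Ltq\le\varepsilon dq$.

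3. *Some vertex of $S\cap N(a)$ has a neighbour in $X$.* Since $X\subseteq U_a$, the probability is at most $r\varepsilon dq$.

4. *Some vertex of $S\cap N(a)$ has no neighbour in $X$, but has $r$ or more neighbours in $R$.* A vertex of $V_0$ with no neighbour in $X$ has $r$ or more neighbours in $R$ with probability at most $(2dp)^r=\varepsilon$, independently of $S$. So the probability is at most $2\varepsilon dq$.

These bounds sum to at most $\frac14+\frac{r+3}{8r}\le\frac12$. If no bad event occurs, then $N(a)\cap B=X$ and $a$ satisfies (a), (b) and (c). Thus
$$\mathbb P\bigl(a\in A\text{ and }N(a)\cap B=X\bigr)\ge qp^r/2.$$
For different $X$ these events are disjoint. So by (4) and (1),
$$\mathbb P(a\in A)\ge\frac{(d/4)^r}{L}\cdot\frac{qp^r}{2}=\frac{\varepsilon q}{2\cdot8^rL}=\frac1{16r\,8^rLd}\ge\frac2{L^2d}.$$
Summing over $a\in V_0$ gives $\mathbb E|A|\ge n/(L^2d)$. But (5) gives
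$$\mathbb E|A|\le L\,\mathbb E|B|\le Lpn=\frac n{2L^2d}.$$
This contradiction proves Theorem 2. $\blacksquare$

## 5. Proof of Theorem 1

This deduction is as in [5]. Let $C=C(k,1/2)\ge2$ and $\gamma=1/(16C^2)$. Let $G$ have average degree at least $d$, so that it has more than $d$ vertices.

If $d<C$, then $\gamma d^2<1$, and any $d$ vertices that span an edge will do.

Otherwise let $t=\lfloor d/C\rfloor\ge1$, so that $d/(2C)\le t\le d/2$. If $G$ is $(1/2,t)$-sparse, then Theorem 2 gives the required induced $C_4$-free subgraph. If it is not, there are sets $X,Y$ of size at least $t$ with $e(X,Y)>|X||Y|/2$. By averaging over $t$-subsets, we may take $|X|=|Y|=t$. Then $X\cup Y$ has at most $d$ vertices and spans more than $t^2/4\ge\gamma d^2$ edges. Adding arbitrary vertices gives a subgraph with exactly $d$ vertices. $\blacksquare$

**Remark on the constants.** For $k\ge2$ and $c\le1$, the proof gives the explicit value $C=(2/c)^{8r^4}$, where $r<k^{2k^2}$. This is polynomial in $1/c$; see Nguyen and Oum [11] for an earlier discussion of such polynomial dependence. Since $K_{t,t}$-free graphs are $(t^{-2},t)$-sparse, we also recover the theorem of Girão and Hunter [4] that average degree $t^{O_k(1)}$ suffices in such graphs. Our exponent is much larger than those in [4, 6], and we have not tried to optimise it.
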